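\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\alg}{\textsc{Sample-and-Adjust}}

\title{Capacitated Network Design by Repeated Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacitated survivable network design problem (Cap-SNDP) asks for a
cheapest set of edges whose capacities meet a minimum-cut requirement for
every pair of vertices. Chakrabarty, Chekuri, Khanna and Korula gave a
randomized $O(\log n)$-approximation when all requirements are equal, and an
$O(\gamma\log n)$-approximation in time $n^{O(\gamma)}$ when they all lie in
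an interval $[R,\gamma R]$.

We give one short, self-contained proof of both results. The algorithm samples
a subgraph, finds a cut that the sample violates, adjusts the sampling
probabilities, and repeats. It solves no linear program and enumerates no
cuts; its only subroutine is a minimum-cut computation. The simplification
comes from counting cuts in the optimal solution instead of in a fractional
solution that the algorithm has to certify. As a by-product, the running time
is polynomial for every $\gamma$.
\end{abstract}

\section{Introduction}

An instance of Cap-SNDP is an undirected multigraph $G=(V,E)$ with $n$ vertices
and $m$ edges, together with a cost $c(e)\ge 0$ and an integer capacity
$u(e)\ge 0$ for each edge, and an integer requirement $R_{ij}$ for each pair of
distinct vertices. A set $H\subseteq E$ is \emph{feasible} if, for all $i,j$,
every cut of $(V,H)$ that separates $i$ from $j$ has capacity at least
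$R_{ij}$. Each edge can be bought only once, and we want a feasible set of
least cost. The case in which all $R_{ij}$ equal $R$ is called
\emph{Cap-$R$-Connected Subgraph}.

With unit capacities, Cap-SNDP has a $2$-approximation due to
Jain~\cite{Jain}. Goemans et al.~\cite{GG} raised the question of general
capacities. Carr et al.~\cite{CFLP} showed that the usual cut relaxation then
has an unbounded integrality gap, and strengthened it with
\emph{knapsack-cover} (KC) inequalities. Using these inequalities, Chakrabarty,
Chekuri, Khanna and Korula~\cite[Theorem~1.1]{CCKK} obtained an
$O(\log n)$-approximation for Cap-$R$-Connected Subgraph. The same theorem
gives an $O(\gamma\log n)$-approximation in time $n^{O(\gamma)}$ when the
requirements are \emph{nearly uniform}, that is, when they all lie in
$[R,\gamma R]$.

Their proof has two stages. The first uses the ellipsoid method to find a
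fractional solution that is well connected and satisfies a KC inequality on
each of its own small cuts. The separation routine lists those cuts with a
randomized algorithm of Karger, and this listing is the source of the
$n^{O(\gamma)}$ running time. The second stage rounds the solution, with one
argument for the small cuts and another for the large ones. Is it necessary to
compute and certify a fractional solution before rounding it? We show that it
is not.

\subsection{Our Results}

We prove the following form of their theorem. The case $\gamma=1$ is
Cap-$R$-Connected Subgraph.

\begin{theorem}\label{thm:main}
For every $\gamma\ge 1$, there is a randomized $O(\gamma\log n)$-approximation
algorithm for Cap-SNDP with all requirements in $[R,\gamma R]$. Its output is
always feasible, and the cost bound holds both with high probability and in
expectation. Its running time is bounded by a polynomial in the input size that
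does not depend on $\gamma$.
\end{theorem}

The algorithm keeps a vector $x$, initially zero, and repeatedly samples edges
with probabilities $\min\{1,\Theta(\gamma\log n)\,x_e\}$. When a sample
violates a cut, $x$ is raised along a KC inequality for that cut. In every
round, $x$ is also lowered along the cost vector.

We never show that $x$ is feasible for anything. We show only that a violated
cut is, on average, one on which $x$ lags behind the optimal solution
(Lemma~\ref{lem:sample}). Hence $x$ moves closer to the optimum for as long as
the samples are usually infeasible or expensive, and this cannot go on for
long (Lemma~\ref{lem:descent}). The first statement needs a union bound over
cuts, but we can take it in the \emph{optimal solution}, which is well
connected by definition. The algorithm therefore has nothing to certify.

This removes the ellipsoid method, the separation routine, the enumeration of
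cuts, the distinction between small and large cuts, and the separate treatment
of nearly uniform requirements. The one added step is a short calculation with
a squared distance. From~\cite{CCKK} we keep the KC inequalities, the sampling
rule and the use of Karger's bound on the number of small cuts. We prove all
three of the facts we need about them, so the only result assumed is that
minimum $s$--$t$ cuts can be found in polynomial time. The other theorems
of~\cite{CCKK}, on multiway cuts, hardness and multiple copies, are not
considered here.

\medskip
\noindent\textbf{Related Work:}
Bansal, Cheriyan, Khanna and Simmons~\cite{BCKS} gave an
$O(\log R)$-approximation for Cap-$R$-Connected Subgraph, a ratio incomparable
with $O(\log n)$. They combine KC inequalities and the ellipsoid method with
Jain's algorithm and an algorithm for covering small cuts. Ibrahimpur and
V\'egh~\cite{IV}, and Chandrasekaran, Jiang and Kalathur~\cite{CJK}, adapted
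the scheme of~\cite{CCKK} to flexible graph connectivity; both still enumerate
near-minimum cuts to separate over a linear program. Writing KC inequalities
only for the set of variables that are rounded up goes back
to~\cite{CFLP}; see also Kolliopoulos and Young~\cite{KY}.

Sampling a solution and reweighting along a violated constraint is an idea of
Clarkson~\cite{Clarkson}, which Br\"onnimann and Goodrich~\cite{BG} applied to
set cover. Young~\cite{Young} showed how to carry out randomized rounding
without first solving the linear program. Closest in spirit to our algorithm is
\textsc{LearnOrCover} of Gupta, Kehne and Levin~\cite{GKL}, which samples from
an infeasible fractional solution while moving it towards the optimum;
see~\cite{GMR,KLLY} for later combinations of learning and rounding. Our update
and its analysis are those of online gradient descent~\cite{Zinkevich}, and the
weighted union bound in Lemma~\ref{lem:sample} is of the kind used in
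PAC-Bayesian arguments~\cite{McAllester}. The step that we have not seen before
is to take the weights in that bound from the cuts of the unknown optimum.

\section{The Nearly Uniform Cap-SNDP Problem}

This section proves Theorem~\ref{thm:main}. We first record two facts about
cuts, and then state and analyze the algorithm.

We assume that $n\ge2$ and that $E$ is feasible. We take $R>0$ and $\gamma R$
to be the smallest and the largest requirement. Lowering every capacity above
$\gamma R$ to $\gamma R$ does not change which sets are feasible, so we assume
that $u(e)\le\gamma R$ for all $e$.

A \emph{cut} is a partition of $V$ into two nonempty parts, and we name it by
either part $S$. Let $\delta(S)$ be the set of edges that cross it, and let
$R(S)=\max_{i\in S,\,j\notin S}R_{ij}$. For a vector $w$ on the edges, write
$w(F)=\sum_{e\in F}w_e$. An edge set $F$ \emph{violates} $S$ if
$u(F\cap\delta(S))<R(S)$. Thus $F$ is feasible exactly when it violates no cut,
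and one minimum-cut computation per pair of vertices either confirms this or
finds a violated cut.

Fix an optimal solution $H^*$, with cost $\opt$ and indicator vector
$z\in\{0,1\}^E$. Every cut has capacity at least $R$ in $H^*$.

\subsection{Knapsack-Cover Inequalities and Cut Counting}

Suppose that a set $A$ of edges falls short on a cut by $r$. A further edge is
then worth at most $r$ to that cut, however large its capacity.

\begin{definition}
Let $A\subseteq E$ violate $S$, and put $r=R(S)-u(A\cap\delta(S))>0$. The
\emph{cover vector} $a^{S,A}\in[0,1]^E$ has entries $\min\{1,u(e)/r\}$ for
$e\in\delta(S)\setminus A$, and $0$ elsewhere.
\end{definition}

Part (a) of the next lemma contains the KC inequality of~\cite{CFLP}. Part (b)
relates its left-hand side to the capacity of the cut in $H^*$.

\begin{lemma}\label{lem:kc}
Let $A$ violate $S$, and let $a=a^{S,A}$.
\begin{enumerate}
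\item[(a)] For any $F\subseteq E$, the set $A\cup F$ violates $S$ if and only
  if $a(F)<1$. In particular, $a\cdot z\ge1$.
\item[(b)] $u(H^*\cap\delta(S))\le 2\gamma R\,(a\cdot z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F'=(F\cap\delta(S))\setminus A$. The set $A\cup F$ violates $S$
exactly when $u(F')<r$. If some edge of $F'$ has capacity at least $r$, then
$u(F')\ge r$ and $a(F)\ge1$. Otherwise $a(F)=u(F')/r$. This proves the
equivalence, and taking $F=H^*$ gives $a\cdot z\ge1$.

(b) Both $u(e)$ and $r$ are at most $\gamma R$, so $u(e)\le\gamma R\,a_e$ for
every $e\in\delta(S)\setminus A$. The edges of $A\cap\delta(S)$ have total
capacity less than $\gamma R$. Hence
$u(H^*\cap\delta(S))\le\gamma R+\gamma R\,(a\cdot z)\le2\gamma R\,(a\cdot z)$.
\end{proof}

The second fact, and its proof by contraction, are due to
Karger~\cite{Karger}; see also~\cite{KS}.

\begin{lemma}\label{lem:count}
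Let $k\ge1$ be an integer. If every cut of an $n$-vertex multigraph has
capacity at least $R>0$, then at most $n^k$ cuts have capacity at most $kR/2$.
\end{lemma}

\begin{proof}
If $n\le k$, there are at most $2^{n-1}\le n^k$ cuts in all. For $n\ge k$ we
prove the bound $2^{k-1}\binom nk\le n^k$ by induction on $n$, the case $n=k$
being clear. Let $n>k$, discard loops, and suppose that $N$ cuts have capacity
at most $kR/2$. The total capacity is at least $nR/2$, so an edge drawn with
probability proportional to its capacity crosses any one of these cuts with
probability at most $k/n$. Some edge therefore crosses at most $Nk/n$ of them.
Contracting that edge preserves the other cuts and creates no new ones. So
$(1-k/n)N\le2^{k-1}\binom{n-1}k$, that is, $N\le2^{k-1}\binom nk$.
\end{proof}

\subsection{The Algorithm and Analysis}

Set $L=40\gamma\lceil\log_2 n\rceil$ and $\eta=1/(16m)$. The algorithm is given
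a guess $B>0$ for $\opt$.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\underline{\alg$(B)$}:

\smallskip
Start with $x=0\in\mathbb{R}^E$, and repeat the following round $256m^2$ times.
\begin{enumerate}
\item Form $H$ by taking each edge $e$ independently with probability
  $\min\{1,Lx_e\}$.\\ Let $A=\{e: Lx_e\ge1\}$.
\item If $H$ is feasible, record $H$ and set $a=0$.\\
  Otherwise, find any cut $S$ that $H$ violates and set $a=a^{S,A}$.
\item Let $g=a-c/(4B)$, and replace each $x_e$ by $\max\{0,\,x_e+\eta g_e\}$.
\end{enumerate}
\end{minipage}}
\end{center}

Since $A\subseteq H$, the cut in Step~2 is also violated by $A$, so $a^{S,A}$
is defined. The main lemma says that when $H$ is likely to be infeasible, the
direction $a$ points from $x$ towards $z$ on average. It assumes nothing about
$x$ beyond nonnegativity.

\begin{lemma}\label{lem:sample}
For every fixed $x\ge0$, the set $H$ and the vector $a$ of Steps~1 and~2
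satisfy
\[
  \E[\,a\cdot(z-x)\,]\ \ge\ \tfrac12\Pr[H\text{ is infeasible}]-\tfrac1{16}.
\]
\end{lemma}

\begin{proof}
The set $A$ is determined by $x$. Let $\D$ be the family of cuts that $A$
violates, and write $a^S$ for $a^{S,A}$ when $S\in\D$.

A cut on which $x$ is large is rarely violated. Indeed, $a^S$ vanishes on $A$,
and $1-2^{-t}\ge t/2$ for $t\in[0,1]$. So Lemma~\ref{lem:kc}(a) and Markov's
inequality give
\begin{equation}\label{eq:tail}
  \Pr[H\text{ violates }S]\ \le\ 2\,\E\bigl[2^{-a^S(H)}\bigr]
  \ \le\ 2\prod_{e\notin A}\bigl(1-\tfrac L2\,x_e a^S_e\bigr)
  \ \le\ 2\exp\bigl(-\tfrac L2\,a^S\cdot x\bigr).
\end{equation}

There are few cuts on which $z$ is small. Put
$k_S=\lceil4\gamma\,a^S\cdot z\rceil$. As $a^S\cdot z\ge1$, we have
$4\le k_S\le5\gamma\,a^S\cdot z$. By Lemma~\ref{lem:kc}(b), the capacity of $S$
in $H^*$ is at most $k_SR/2$. Lemma~\ref{lem:count}, applied to $(V,H^*)$,
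shows that at most $n^k$ cuts have $k_S=k$. Since $L\ge40\gamma\ln n$,
\begin{equation}\label{eq:sum}
  \sum_{S\in\D}\exp\bigl(-\tfrac L4\,a^S\cdot z\bigr)
  \ \le\ \sum_{S\in\D}n^{-2k_S}\ \le\ \sum_{k\ge4}n^{-k}\ \le\ \tfrac18 .
\end{equation}

Now let $Y=a\cdot x-\frac12a\cdot z$. Then $Y=0$ if $H$ is feasible, and
Step~2 can choose $S$ only if $H$ violates $S$. Using $t\le\exp(t)$, followed by
\eqref{eq:tail} and \eqref{eq:sum}, we get
\[
  \tfrac L2\,\E[Y]\ \le\ \sum_{S\in\D}\Pr[H\text{ violates }S]\,
  \exp\bigl(\tfrac L2\,a^S\cdot x-\tfrac L4\,a^S\cdot z\bigr)\ \le\ \tfrac14 .
\]
Thus $\E[Y]\le1/(2L)\le1/16$. The lemma follows because
$a\cdot(z-x)=\frac12a\cdot z-Y$, and $a\cdot z\ge1$ whenever $H$ is infeasible.
\end{proof}

Say that a round \emph{fails} if its sample $H$ is infeasible or costs more
than $2LB$.

\begin{lemma}\label{lem:descent}
If $B\ge\opt$, then with probability at least $1/4$, \alg$(B)$ records a
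feasible set of cost at most $2LB$.
\end{lemma}

\begin{proof}
Consider one round, and condition on the vector $x$ at its start. Since
$\E[c(H)]\le L\,c\cdot x$, Markov's inequality gives
$\Pr[c(H)>2LB]\le c\cdot x/(2B)$. Together with Lemma~\ref{lem:sample} and
$c\cdot z\le B$, this yields
\begin{equation}\label{eq:drift}
  \E[\,g\cdot(z-x)\,]
  \ =\ \E[\,a\cdot(z-x)\,]+\frac{c\cdot x}{4B}-\frac{c\cdot z}{4B}
  \ \ge\ \tfrac12\Pr[\text{the round fails}]-\tfrac5{16}.
\end{equation}
Let $x'$ be the vector at the end of the round. For every edge $e$,
\begin{equation}\label{eq:step}
  (x'_e-z_e)^2\ \le\ (x_e-z_e)^2-2\eta\,g_e(z_e-x_e)+\eta^2 .
\end{equation}
If $c(e)\le4B$, this holds because $|g_e|\le1$ and truncating at $0$ does not
increase the distance to $z_e\ge0$. If $c(e)>4B$, it holds because $g_e<0$ in
every round, so that $x_e=x'_e=0$.

Sum \eqref{eq:step} over the edges, apply \eqref{eq:drift}, and average over
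$x$. If the round fails with overall probability greater than $3/4$, then
$\E\|x-z\|^2$ drops during it by more than
\[
  2\eta\bigl(\tfrac38-\tfrac5{16}\bigr)-\eta^2m\ =\ \frac1{256m}.
\]
But $\E\|x-z\|^2$ starts at $\|z\|^2\le m$ and is never negative, so this
cannot happen in all $256m^2$ rounds. Some round therefore fails with
probability at most $3/4$.
\end{proof}

It remains to guess $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_0$ be the least edge cost for which $E_0=\{e:c(e)\le c_0\}$ is feasible.
Then $c_0\le\opt\le c(E_0)\le mc_0$. If $c_0=0$, return $E_0$. Otherwise, run
\alg$(B)$ independently $3\lceil\log_2(mn)\rceil$ times for each $B=2^jc_0$
with $0\le j\le\lceil\log_2m\rceil$. Return the cheapest among $E_0$ and all
the recorded sets. This output is always feasible.

One of the guesses lies in $[\opt,2\,\opt]$. By Lemma~\ref{lem:descent}, the
output costs at most $4L\cdot\opt=O(\gamma\log n)\,\opt$, except with
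probability at most $1/(mn)$. Since it never costs more than $m\cdot\opt$, its
expected cost is at most $(4L+1)\,\opt$.

There are $O(m^2\log^2(mn))$ rounds in total, each using at most $\binom n2$
minimum-cut computations. Every $x_e$ is a sum of at most $256m^2$ rationals of
polynomial length. The running time is therefore polynomial, whatever the value
of $\gamma$.
\end{proof}

\section{Conclusions}

The approximation guarantee of~\cite{CCKK} needs no certified fractional
solution: one violated cut per sample gives enough guidance. Their bound on the
integrality gap also follows from our argument. Lemmas~\ref{lem:kc}(b),
\ref{lem:sample} and~\ref{lem:descent} hold, with the same proofs, for any
$z\in[0,1]^E$ that satisfies all the inequalities $a^{S,A}\cdot z\ge1$. One
only replaces $H^*$ by the graph with capacities $u(e)z_e$, and $\opt$ by
$c\cdot z$.

We have not improved the ratio, and as far as we know it is still open whether
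Cap-$R$-Connected Subgraph has a constant-factor approximation. Can the same
method simplify the algorithms of~\cite{IV,CJK} for flexible graph
connectivity? And can the number of rounds be brought down from quadratic to
nearly linear in $m$?

\end{document}
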